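\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\op}{\operatorname{op}}
\newcommand{\cop}{\operatorname{cop}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\rMod}{\operatorname{Mod-}}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\otl}{\mathbin{\overline{\otimes}^{\ell}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{A short proof of the structure theorems for noetherian weak Hopf algebras}
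\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorems that Rogalski, Won, and
Zhang obtained from homological integrals: the equivalence of the
Artin--Schelter and Van den Bergh conditions for noetherian weak Hopf
algebras, the bijectivity of the antipode, and the decomposition theorem
for weak Hopf algebras finite over an affine center. The Brown--Goodearl
conjecture for the latter class, which was an input to the original proof,
becomes a consequence. The argument also shows that every noetherian weak
Hopf algebra has a bijective antipode.
\end{abstract}

\maketitle

\section*{Introduction}

All algebras in this paper are nonzero algebras over a field $\kk$, and
noetherian means left and right noetherian. Much of the structure of a
finite-dimensional Hopf algebra is governed by its integrals. Lu, Wu, and
Zhang \cite{LWZ} found a homological substitute for them in infinite
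dimension. Rogalski, Won, and Zhang \cite{RWZ2} carried it over to weak
Hopf algebras and deduced several structure theorems. Our aim is to prove
these theorems by a shorter and more elementary route.

We begin with the conditions involved and their history.

\begin{definition}
\label{def0.1}
Let $A$ be an algebra, let $A^e=A\otimes A^{\op}$, and let $d\geq 0$.
\begin{enumerate}
\item[(1)] $A$ is \emph{Artin--Schelter (AS) Gorenstein} of dimension $d$
if the following holds on both sides: $A$ has injective dimension $d$,
and for each finite-dimensional module $V$, the space $\Ext^i_A(V,A)$ is
zero for $i\neq d$ and finite-dimensional for $i=d$.
\item[(2)] $A$ satisfies the \emph{Van den Bergh condition} in dimension
$d$ if the bimodule $\Ext^i_{A^e}(A,A^e)$ is zero for $i\neq d$ and
invertible for $i=d$.
\end{enumerate}
\end{definition}

The Brown--Goodearl conjecture \cite{BG} predicts that noetherian Hopf
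algebras are AS Gorenstein. Wu and Zhang proved it in the affine PI case
\cite{WZ}. The main theorem of \cite{RWZ1} shows that a weak Hopf algebra
finite over an affine center is, as an algebra, a direct sum of AS
Gorenstein algebras. Brown and Zhang \cite{BZ} derived the Van den Bergh
condition for noetherian AS Gorenstein Hopf algebras with bijective
antipode. Skryabin \cite{Sk} conjectured that the antipode of a noetherian
Hopf algebra is always bijective. This was shown in \cite{LOWY} in the AS
Gorenstein case, and recently by Sciandra \cite{Sc} in general; see
\cite{CDX} for a braided version.

Now let $H$ be a weak Hopf algebra with antipode $S$ and counital
subalgebras $H_s$ and $H_t$. Write $\ot$ for the monoidal product of right
$H$-modules. When $H$ is AS Gorenstein of dimension $d$, its
\emph{homological integrals} are $\int^{\ell}_H=\Ext^d_H(H_t,H)$ and
$\int^r_H=\Ext^d_{H^{\op}}(H_s,H)$. The first result is
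\cite[Proposition 0.3 and Theorem 0.4]{RWZ2}.

\begin{theorem}
\label{thm0.2}
Let $H$ be a noetherian weak Hopf algebra.
\begin{enumerate}
\item[(1)] {\rm [Proposition \ref{pro3.1}]} There are bimodule
isomorphisms $\Ext^i_{H^e}(H,H^e)\cong\Ext^i_H(H_t,H)\ot H^{S^2}$ for all
$i$, where $H$ acts on the left through the factor $H^{S^2}$.
\item[(2)] {\rm [Theorem \ref{thm4.1}]} The AS Gorenstein and Van den
Bergh conditions in dimension $d$ are equivalent for $H$. They imply that
$\int^{\ell}_H$ and $\int^r_H$ are invertible modules and that
$\Ext^d_{H^e}(H,H^e)\cong\int^{\ell}_H\ot H^{S^2}$.
\end{enumerate}
\end{theorem}

In \cite[Definition 3.1]{RWZ2} the Van den Bergh condition also requires
injective dimension $d$. Part (2) shows that this requirement is
automatic. The next result is proved in \cite[Theorem 0.5]{RWZ2} when $H$
is a finite direct sum of AS Gorenstein algebras.

\begin{theorem}[Theorem \ref{thm2.3}]
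\label{thm0.3}
Every noetherian weak Hopf algebra has a bijective antipode.
\end{theorem}

The main structure theorem is \cite[Theorem 0.6 and Corollary 5.5]{RWZ2}.

\begin{theorem}
\label{thm0.4}
Suppose that the weak Hopf algebra $H$ is a finite module over its center,
and that the center is affine.
\begin{enumerate}
\item[(1)] $S$ is bijective.
\item[(2)] $H=K_1\oplus\dots\oplus K_m$ as weak Hopf algebras, with each
$K_j$ AS Gorenstein.
\item[(3)] Each $K_j$ satisfies the Van den Bergh condition.
\item[(4)] Each $K_j$ is Auslander Gorenstein, Cohen--Macaulay, and
homogeneous, and its Gelfand--Kirillov dimension equals its injective
dimension.
\end{enumerate}
\end{theorem}

The proof in \cite{RWZ2} starts from the Gorenstein property supplied by
\cite{RWZ1}, uses total integrals and twisted invertible bimodules to
invert $S$, and then uses residual finiteness to split the coproduct. We
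work in a different order. First we invert $S$, by a matrix argument with
no homological algebra. Then we split $H$ along the central idempotents in
$H_s\cap H_t$, which visibly respect the coproduct. On an indecomposable
summand, a comparison of $H$ with $H^{\cop}$ shows that tensoring with a
nonzero $\Ext^i_H(H_t,H)$ is faithful. If the first nonzero one is
finite-dimensional, this bounds the injective dimension, and the
Gorenstein property follows. None of the tools just listed is needed, and
neither is the fundamental theorem of Hopf modules. The only inputs are
textbook algebra and the standard facts in Section \ref{sec1}.

Several ideas are borrowed. The two-step use of denominator ideals in
Section \ref{sec2} is due to Sciandra \cite{Sc} for Hopf algebras. We add
the treatment of the idempotents that occur in the weak case, and a
reduction that replaces his appeal to Skryabin's injectivity theorem.
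Proposition \ref{pro3.1} is the adjoint action computation of \cite{BZ}
and \cite{RWZ2}, carried out with explicit maps. The principle that the
unit object controls $\Ext^i_H(-,H)$ on finite-dimensional modules comes
from \cite{BG,WZ,RWZ1}. Our Gorenstein criterion is an analog of a theorem
of Farrell on Poincar\'e duality groups \cite{Fa}. Its proof embeds the
unit object in a module of finite projective dimension, a device from
group cohomology (compare \cite{CK}, and see \cite{RZ} for related work on
Hopf algebras).

\section{Preliminaries on weak Hopf algebras}
\label{sec1}

This section fixes notation and collects standard facts. For those on weak
Hopf algebras see \cite[Section 2]{BNS} and \cite[Sections 2 and 5]{NV}.
The ones quoted here do not depend on finite dimensionality; see also
\cite{BCJ,RWZ1}. Unadorned tensor products are over $\kk$, and we write
$\Delta(h)=h_1\otimes h_2$.

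A \emph{weak Hopf algebra} is an algebra and coalgebra $H$, with a linear
map $S\colon H\to H$, such that $\Delta$ is multiplicative,
\[
\Delta^2(1)=(\Delta(1)\otimes 1)(1\otimes\Delta(1))
=(1\otimes\Delta(1))(\Delta(1)\otimes 1),\qquad
\epsilon(fgh)=\epsilon(fg_1)\epsilon(g_2h)=\epsilon(fg_2)\epsilon(g_1h),
\]
and, with $\epsilon_t(h)=\epsilon(1_1h)1_2$ and
$\epsilon_s(h)=1_1\epsilon(h1_2)$,
\begin{equation}
\label{E1.1}
h_1S(h_2)=\epsilon_t(h),\qquad S(h_1)h_2=\epsilon_s(h),\qquad
S(h_1)h_2S(h_3)=S(h),\qquad h_1S(h_2)h_3=h.
\end{equation}
(The last identity follows from the other axioms.) The maps $\epsilon_s$
and $\epsilon_t$ are projections onto finite-dimensional separable
subalgebras $H_s$ and $H_t$. These commute with each other, and
$\Delta(1)\in H_s\otimes H_t$. The antipode reverses products and
coproducts, and it restricts to bijections $H_s\to H_t$ and $H_t\to H_s$.
The element $1_1\otimes S(1_2)$ is a separability idempotent for $H_s$.
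For $x\in H_t$, $y\in H_s$, and $h\in H$,
\begin{gather}
\label{E1.2}
\Delta(x)=x1_1\otimes 1_2=1_1x\otimes 1_2,\qquad
\Delta(y)=1_1\otimes y1_2=1_1\otimes 1_2y,\\
\label{E1.3}
h_1\otimes\epsilon_t(h_2)=1_1h\otimes 1_2,\qquad
\epsilon_s(h_1)\otimes h_2=1_1\otimes h1_2,\qquad
h_1\otimes\epsilon_s(h_2)=h1_1\otimes S(1_2).
\end{gather}

Left $H$-modules form a monoidal category with product
$M\otl N=\Delta(1)(M\otimes N)$ and unit $H_t$, where
$h\cdot x=\epsilon_t(hx)$. The category $\rMod H$ of right modules has
product $M\ot N=(M\otimes N)\Delta(1)$ and unit $H_s$, where
$y\cdot h=\epsilon_s(yh)$. Both products carry the diagonal action and
are exact in each variable. For $N\in\rMod H$, let $N^{S^2}$ be $N$ with
the action $n\cdot h=nS^2(h)$. For a left module $V$, let $V^*$ be the
linear dual with its usual \emph{right} action $(\phi h)(v)=\phi(hv)$.

When $S$ is bijective we use three more facts.
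\begin{enumerate}
\item[(F1)] $H^{\op}$ and $H^{\cop}$ are weak Hopf algebras with antipode
$S^{-1}$. Passing to $H^{\op}$ preserves the subspaces $H_s$ and $H_t$,
and passing to $H^{\cop}$ interchanges them.
\item[(F2)] Each $N\in\rMod H$ is an $H_s$-bimodule with
$y\cdot n=nS^{-1}(y)$, and $M\ot N\cong M\otimes_{H_s}N$. This defines a
monoidal functor from $\rMod H$ to $H_s$-bimodules.
\item[(F3)] Each finite-dimensional $T\in\rMod H$ has duals on both sides.
In particular there are $T'\in\rMod H$ and morphisms
$\mathrm{coev}\colon H_s\to T'\ot T$ and $\mathrm{ev}\colon T\ot T'\to H_s$
with $(\mathrm{ev}\ot T)(T\ot\mathrm{coev})=\mathrm{id}_T$.
\end{enumerate}

An object $T$ of a monoidal category is \emph{invertible} if
$T\otimes T'\cong\mathbf 1\cong T'\otimes T$ for some $T'$. This holds if
and only if $T\otimes-$ is an autoequivalence. Indeed, given an
autoequivalence, choose $T'$ with $T\otimes T'\cong\mathbf 1$ and cancel
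$T$ from $T\otimes T'\otimes T\cong T\otimes\mathbf 1$. In the situation
of (F2), an invertible object of $\rMod H$ is an invertible
$H_s$-bimodule, so it is finite-dimensional.

Let $z\in H_s\cap H_t$ be an idempotent that is central in $H$. By
\eqref{E1.2},
\[
\Delta(z)=\Delta(z)^2=(z\otimes z)\Delta(1),\qquad
z=\epsilon_s(z)=S(1_1)S(z)1_2=S(z).
\]
The same holds for $1-z$. So the ideals $zH$ and $(1-z)H$ are $S$-stable
subcoalgebras, they inherit the axioms, and $H$ is their direct sum as a
weak Hopf algebra. Call $H$ \emph{indecomposable} if $0$ and $1$ are the
only such idempotents. By induction on $\dim H_s$, every weak Hopf algebra
is a finite direct sum of indecomposable ones.

Finally we recall biduality. Let $A$ be a noetherian algebra of finite
injective dimension on both sides. Then
$M\cong\RHom_{A^{\op}}(\RHom_A(M,A),A)$, naturally in the finitely
generated module $M$. In particular, $M$ has a finite filtration whose
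factors are subquotients of the modules
$\Ext^p_{A^{\op}}(\Ext^p_A(M,A),A)$; see \cite[Section 2]{Le}. If $A$ is
AS Gorenstein of dimension $d$, it follows that $\Ext^d_A(-,A)$ is a
duality between finite-dimensional left and right modules.

\section{Bijectivity of the antipode}
\label{sec2}

In this section we prove Theorem \ref{thm0.3}. Let $H$ be a noetherian
weak Hopf algebra and put $B=S(H)$. Then $B$ is a noetherian weak Hopf
subalgebra with the same counital subalgebras as $H$.

Fix a matrix $C=(c_{ij})\in M_n(H)$ with
$\Delta(c_{ij})=\sum_l c_{il}\otimes c_{lj}$, and let $Y$ be the
subcoalgebra spanned by its entries. By the fundamental theorem of
coalgebras, each element of $H$ lies in some such $Y$. To see that $S$ is
surjective, it is therefore enough to show that $1$ belongs to the right
ideal of denominators
\[
I=\{b\in B\mid Yb\subseteq B\}.
\]

\begin{lemma}
\label{lem2.1}
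The right ideal $I$ is essential in $B$, and
$\Delta(I)\subseteq B\otimes I$.
\end{lemma}

\begin{proof}
Put $D=(S(c_{ij}))\in M_n(B)$. By \eqref{E1.1} we have $CDC=C$ and
$DCD=D$, and
\[
P=DC\in M_n(H_s),\qquad Q=CD\in M_n(H_t)
\]
are idempotents. Choose a power $\sigma=S^{2m}$, $m\geq 1$, that fixes the
finitely many central idempotents of $H_s$ and of $H_t$. For each central
idempotent $u$ of $H_s$, it maps $PH_s^nu$ bijectively onto
$\sigma(P)H_s^nu$. Hence the semisimple modules $PH_s^n$ and
$\sigma(P)H_s^n$ are isomorphic. Likewise $QH_t^n\cong\sigma(Q)H_t^n$.
Since $\sigma(C)$ and $\sigma(D)$ have entries in $B$, we obtain
isomorphisms of right $B$-modules
\[
PB^n\cong\sigma(P)B^n\cong\sigma(Q)B^n\cong QB^n.
\]

Left multiplication by $D$ is an injection $QB^n\to PB^n$, because $CD=Q$.
An injective endomorphism $f$ of a noetherian module has essential image,
since a nonzero submodule $N$ meeting the image trivially would give an
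infinite direct sum $N\oplus fN\oplus\cdots$. So $DB^n=DQB^n$ is essential
in $PB^n$. Consequently, the elements $b\in B$ for which all $n$ columns
of $Pb$ lie in $DB^n$ form an essential right ideal. For such $b$, write
$Pb=DX$ with $X\in M_n(B)$. Then $Cb=CPb=QX\in M_n(B)$, so $b\in I$. Thus
$I$ is essential.

For $b\in I$ and $c\in Y$, \eqref{E1.3} gives
\[
b_1\otimes cb_2=\epsilon_s(c_1)b_1\otimes c_2b_2
=(S(c_1)\otimes 1)\Delta(c_2b)\in B\otimes B.
\]
Writing $\Delta(b)$ with linearly independent left tensorands, we see that
its right tensorands lie in $I$.
\end{proof}

\begin{lemma}
\label{lem2.2}
If $S$ is injective, then it is bijective.
\end{lemma}

\begin{proof}
Let $A$ be either $H$ or $B$. As $H_s$ is semisimple,
$IA\cap H_s=e_AH_s$ for an idempotent $e_A$. We claim that
\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
I\cap S(A)\subseteq e_AB.
\end{equation}
Let $a\in A$ with $S(a)\in I$. Then $S(a_2)\otimes S(a_1)\in B\otimes I$
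by Lemma \ref{lem2.1}, and so $S(a_1)\otimes a_2\in I\otimes A$ because
$S$ is injective. Hence
$\epsilon_s(a_1)\otimes a_2=S(a_1)a_2\otimes a_3$ lies in
$(IA\cap H_s)\otimes A$. Therefore $S(a)=\epsilon_s(a_1)S(a_2)\in e_AB$,
as claimed.

For $A=H$, \eqref{E2.2.1} says that $I\subseteq e_HB$. Since $I$ is
essential, $e_H=1$. That is, $IH=H$.

Now let $w\in I$. Applying what we have just shown to $B$ in place of $H$,
we find a right ideal $I'$ of $S(B)$ with $wI'\subseteq S(B)$ and $I'B=B$.
Then $wI'\subseteq I\cap S(B)\subseteq e_BB$ by \eqref{E2.2.1}, and so
$w\in wI'B\subseteq e_BB$. Thus $I\subseteq e_BB$, which forces $e_B=1$.
But $e_B\in IB=I$.
\end{proof}

\begin{theorem}
\label{thm2.3}
The antipode of a noetherian weak Hopf algebra $H$ is bijective.
\end{theorem}

\begin{proof}
The ideals $\ker S^m$ stabilize, so $S$ is injective on $S^m(H)$ for some
$m$. It is then bijective on $S^m(H)$, by Lemma \ref{lem2.2}. By
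descending induction on $m$, it remains to prove that $H=B$ whenever
$S|_B$ is a bijection of $B$. In that case
$\pi=(S|_B)^{-1}\circ S\colon H\to B$ is an algebra homomorphism that
fixes $B$ pointwise. Since $H_s,H_t\subseteq B$, \eqref{E1.1} gives
\[
\pi(h)=\pi(h_1\epsilon_s(h_2))=\pi(h_1)S(h_2)h_3=\pi(h_1S(h_2))h_3
=\epsilon_t(h_1)h_2=h
\]
for all $h\in H$. Hence $H=B$.
\end{proof}

\section{The integral and Hochschild cohomology}
\label{sec3}

In this section and the next, $H$ is a noetherian weak Hopf algebra, so
$S$ is bijective. We compare the right modules and bimodules
\[
T^i=\Ext^i_H(H_t,H),\qquad U^i=\Ext^i_{H^e}(H,H^e).
\]
Fix a resolution $F_\bullet\to H_t$ by finitely generated free left
modules. Then $T^i$ is the $i$th cohomology of the complex
$F^\vee_\bullet=\Hom_H(F_\bullet,H)$ of free right modules.

\begin{proposition}
\label{pro3.1}
Let $N$ be a right $H$-module and $V$ a finite-dimensional left
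$H$-module.
\begin{enumerate}
\item[(1)] $U^i\cong T^i\ot H^{S^2}$ as bimodules. Hence
$N\otimes_HU^i\cong T^i\ot N^{S^2}$, naturally in $N$.
\item[(2)] $\Ext^i_H(V,H)\cong T^i\ot(V^*)^{S^2}$ as right modules,
naturally in $V$.
\item[(3)] The right modules $H\ot N$ and $N\ot H$ are projective.
\end{enumerate}
\end{proposition}

\begin{proof}
For a left module $X$, regard $X\otl H$ as a bimodule, with $H$ acting on
the right through the second factor. For a bimodule $M$, let $L(M)$ be the
image of the projection $m\mapsto 1_1mS(1_2)$, with the left action
$a\cdot m=a_1mS(a_2)$. By separability, $L(M)$ is the centralizer of $H_s$
in $M$. By \eqref{E1.1}--\eqref{E1.3}, the bimodule map
\[
\alpha\colon H\otimes_{H_s}H\to H\otl H,\qquad
g\otimes h\mapsto g_1\otimes g_2h,
\]
where $H_s$ acts by multiplication on both factors of the source, has
inverse $g\otimes h\mapsto g_1\otimes S(g_2)h$. So evaluation at
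$\Delta(1)$ identifies $\Hom_{H^e}(H\otl H,M)$ with $L(M)$. As $L$ is
exact, $H\otl H$ is a projective bimodule, and $F_\bullet\otl H$ is a
projective resolution of the bimodule $H_t\otl H\cong H$. Since
$1_1a\otimes 1_2=\alpha(a_1\otimes S(a_2))$, right multiplication by $a$
on the first factor of $H\otl H$ induces the action of $a$ on $L(M)$.
Therefore, as complexes and naturally in $M$,
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
\Hom_{H^e}(F_\bullet\otl H,M)\cong\Hom_H(F_\bullet,L(M)).
\end{equation}

Take $M=H\otimes N$, with $a(g\otimes n)b=ag\otimes nb$. Right
multiplication on the factor $H$ commutes with these actions, so it makes
$L(M)$ and $\Ext^i_{H^e}(H,M)$ into right $H$-modules. Define linear
endomorphisms of $H\otimes N$ by
\[
\beta(g\otimes n)=g_1\otimes nS(g_2),\qquad
\gamma(g\otimes n)=g_1\otimes nS^2(g_2).
\]
By \eqref{E1.3},
\begin{align*}
\gamma\beta(g\otimes n)&=g_1\otimes nS(\epsilon_s(g_2))
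=g1_1\otimes nS^2(1_2),\\
\beta\gamma(g\otimes n)&=g_1\otimes nS(\epsilon_t(g_2))
=1_1g\otimes nS(1_2).
\end{align*}
These are the projections onto $H\ot N^{S^2}$ and $L(M)$. Hence $\beta$
and $\gamma$ restrict to mutually inverse maps
\begin{equation}
\label{E3.1.2}\tag{E3.1.2}
H\ot N^{S^2}\cong L(H\otimes N).
\end{equation}
Let $H$ act on the left of $H\ot N^{S^2}$ through the first factor. The
formulas show that $\beta$ is left linear and $\gamma$ is right linear, so
\eqref{E3.1.2} is an isomorphism of bimodules. Each $F_j$ is free of
finite rank, so
$\Hom_H(F_\bullet,H\ot N^{S^2})\cong F_\bullet^\vee\ot N^{S^2}$. Taking
cohomology in \eqref{E3.1.1} now gives an isomorphism of right modules
\[
\Ext^i_{H^e}(H,H\otimes N)\cong T^i\ot N^{S^2},
\]
natural in $N$.

For (1), take $N=H$; naturality accounts for the left action. For (2),
take $N=V^*$, so that $H\otimes N=\Hom_\kk(V,H)$, and use the isomorphism
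$\Ext^i_{H^e}(H,\Hom_\kk(V,W))\cong\Ext^i_H(V,W)$, which holds over any
$\kk$-algebra and is natural in $V$ and $W$ \cite[IX.4]{CE}. For (3),
\eqref{E3.1.2} exhibits $H\ot N^{S^2}$ as a summand of the free right
module $H\otimes N$, and every right module has the form $N^{S^2}$. The
same statement for $H^{\cop}$ covers $N\ot H$.
\end{proof}

The bimodule $U^i$ depends only on the algebra $H$, so it is unchanged
when the coproduct is reversed. To exploit this we need one lemma.

\begin{lemma}
\label{lem3.2}
If $J$ is an ideal of $H$, then $J\cap H_s=H_se$ for an idempotent $e$
that is central in $H$.
\end{lemma}

\begin{proof}
Write $J\cap H_s=H_se$ with $e$ a central idempotent of $H_s$. By
\eqref{E1.2}, $\epsilon_s(eh)=S(h_1)eh_2$, which lies in $J\cap H_s$ for
all $h\in H$. Since $e$ commutes with $H_t$,
\[
eh=e\,\epsilon_t(h_1)h_2=h_1S(h_2)eh_3=h_1\epsilon_s(eh_2)\in He.
\]
The same argument in $H^{\op}$ gives $he\in eH$. Thus $eh=ehe=he$.
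\end{proof}

\begin{proposition}
\label{pro3.3}
If $H$ is indecomposable and $T^i\neq 0$, then the exact functor
$T^i\ot-$ is faithful.
\end{proposition}

\begin{proof}
By Lemma \ref{lem3.2}, the annihilator of $T^i$ in $H_s$ is $H_se$, where
$e\neq 1$ is a central idempotent of $H$. So $T^i$ is a faithful module,
and hence a generator, over the semisimple algebra $H_s(1-e)$. Put
$z=S(1-e)$, a nonzero central idempotent of $H$ lying in $H_t$. By (F2)
and Proposition \ref{pro3.1}(1), for every right module $N$,
\[
N\otimes_HU^i=0\iff T^i\otimes_{H_s}N^{S^2}=0\iff Nz=0.
\]
A central idempotent is determined by the modules it kills, so $z$ depends
only on the algebra $H$. The same construction for $H^{\cop}$ therefore
produces the same $z$, and shows that $z\in H_s$. As $H$ is
indecomposable, $z=1$. Thus $T^i\ot-$ kills no nonzero module.
\end{proof}

\section{The AS Gorenstein and Van den Bergh conditions}
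\label{sec4}

We now prove Theorem \ref{thm0.2}(2), together with a third equivalent
condition that is easier to check.

\begin{theorem}
\label{thm4.1}
For a noetherian weak Hopf algebra $H$ and $d\geq 0$, the following are
equivalent.
\begin{enumerate}
\item[(1)] $H$ is AS Gorenstein of dimension $d$.
\item[(2)] $H$ satisfies the Van den Bergh condition in dimension $d$.
\item[(3)] $T^i=0$ for $i<d$, the module $T^d$ is finite-dimensional, and
$T^d\ot-$ is faithful.
\end{enumerate}
In this case $\int^{\ell}_H=T^d$ and $\int^r_H$ are invertible, and
$U^d\cong\int^{\ell}_H\ot H^{S^2}$.
\end{theorem}

\begin{proof}
Write $T=T^d$. Note that $(-)^{S^2}$ is an autoequivalence both of
$\rMod H$ and of its monoidal subcategory of finite-dimensional modules.

(1)$\Rightarrow$(2). The functors $\Ext^d_H(-,H)$ and $(-)^*$ are
dualities on finite-dimensional modules. By Proposition \ref{pro3.1}(2),
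$T\ot-$ is an autoequivalence of the finite-dimensional right modules, so
$T$ is invertible. By Proposition \ref{pro3.1}(1), $-\otimes_HU^d$ is then
an autoequivalence of $\rMod H$, so $U^d$ is an invertible bimodule. For
$i\neq d$ we have $T^i=0$, and hence $U^i=0$.

(2)$\Rightarrow$(3). By Proposition \ref{pro3.1}(1), the functor $T^i\ot-$
is zero for $i\neq d$ and an autoequivalence for $i=d$. So $T^i=0$ for
$i\neq d$, while $T$ is invertible and therefore finite-dimensional.

(3)$\Rightarrow$(1). Let $X$ be the cokernel of
$F_{d-1}^\vee\to F_d^\vee$, where $F_{-1}=0$. Then $T\subseteq X$, and
\[
0\to F_0^\vee\to\dots\to F_d^\vee\to X\to 0
\]
is exact. By Proposition \ref{pro3.1}(3), $N\ot X$ has projective
dimension at most $d$ for every right module $N$. Take
$\mathrm{coev}\colon H_s\to T'\ot T$ as in (F3). Since
$T\ot\mathrm{coev}$ is injective and $T\ot-$ is exact and faithful,
$\mathrm{coev}$ is injective. So the injective right module $E=({}_HH)^*$
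has an embedding
\[
E\cong E\ot H_s\hookrightarrow E\ot T'\ot T\hookrightarrow(E\ot T')\ot X.
\]
This embedding splits, so $E$ has projective dimension at most $d$. Hence
\[
\Ext^i_H(M,H)^*\cong\Tor^H_i(E,M)=0
\]
for all $i>d$ and all finitely generated left modules $M$. As $T\neq 0$,
the injective dimension of ${}_HH$ is exactly $d$. In particular $T^i=0$
for all $i\neq d$, and Proposition \ref{pro3.1}(2) gives the remaining
left-sided conditions. The right-sided ones follow because
$S\colon H\to H^{\op}$ is an isomorphism of algebras.

We saw above that $T$ is invertible, and the same statement for $H^{\op}$
says that $\int^r_H$ is invertible. The formula for $U^d$ is
Proposition \ref{pro3.1}(1).
\end{proof}

\begin{corollary}
\label{cor4.2}
Let $H$ be an indecomposable noetherian weak Hopf algebra. Suppose that
the spaces $\Ext^i_H(V,H)$, for $i\geq 0$ and $V$ finite-dimensional, are
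all finite-dimensional and are not all zero. Then $H$ is AS Gorenstein.
\end{corollary}

\begin{proof}
Some $T^i$ is nonzero, by Proposition \ref{pro3.1}(2). Let $d$ be the
least such $i$. Then condition (3) of Theorem \ref{thm4.1} holds, by
Proposition \ref{pro3.3}.
\end{proof}

\section{Module-finite weak Hopf algebras}
\label{sec5}

The decomposition theorem now reduces to checking the hypothesis of
Corollary \ref{cor4.2}. Case (2) below is not needed for
Theorem \ref{thm0.4}. It is \cite[Theorem 5.4]{RWZ2} without the
assumption of residual finiteness.

\begin{theorem}
\label{thm5.1}
Let $H$ be a weak Hopf algebra such that either
\begin{enumerate}
\item[(1)] $H$ is a finite module over its center, which is affine; or
\item[(2)] $H$ is noetherian and, as an algebra, is a finite direct sum of
AS Gorenstein algebras.
\end{enumerate}
Then every indecomposable weak Hopf algebra summand $K$ of $H$ is AS
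Gorenstein.
\end{theorem}

\begin{proof}
(1) The algebra $K$ is finite over its own affine center $Z$, so it is
noetherian. If $V$ is finite-dimensional, then $\Ext^i_K(V,K)$ is a
finitely generated module over $Z/\operatorname{ann}_ZV$, and so it is
finite-dimensional.

Choose a maximal ideal $\mathfrak m$ of $Z$. Since $K$ is a faithful
finite $Z$-module, $\mathfrak mK\neq K$. Let $x_1,\dots,x_r$ be a maximal
$K$-regular sequence in $\mathfrak m$, and put
$\overline K=K/(x_1,\dots,x_r)K$. Then $\mathfrak m$ is an associated
prime of $\overline K$, so $V=\{v\in\overline K\mid\mathfrak mv=0\}$ is a
nonzero finite-dimensional $K$-submodule. If $\Ext^i_K(V,K)$ vanished for
all $i$, the long exact sequences for $x_1,\dots,x_r$ would give
$\Ext^i_K(V,\overline K)=0$ for all $i$. This is false for $i=0$, so
Corollary \ref{cor4.2} applies.

(2) Let $V\neq 0$ be a finite-dimensional $K$-module, for example $K_t$.
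Compute $\Ext^i_K(V,K)=\Ext^i_H(V,H)$ on each AS Gorenstein summand of
$H$. It is finite-dimensional for all $i$, and by duality it is nonzero
for some $i$. Again Corollary \ref{cor4.2} applies.
\end{proof}

Part (4) of Theorem \ref{thm0.4} does not involve the coproduct. Let $A$
be a noetherian algebra. For a finitely generated module $M$ on either
side, write $E^i(M)=\Ext^i(M,A)$ and $j(M)=\inf\{i\mid E^i(M)\neq 0\}$.
The algebra $A$ is \emph{Auslander Gorenstein} if it has finite injective
dimension and $j(N)\geq i$ for every submodule $N$ of every $E^i(M)$. It
is \emph{Cohen--Macaulay} if $j(M)+\GKdim M=\GKdim A$ for all $M\neq 0$,
and \emph{homogeneous} if every nonzero one-sided ideal has the same
Gelfand--Kirillov dimension as $A$. The next lemma is a special case of
results of Stafford and Zhang \cite{SZ}; we include a direct proof.

\begin{lemma}
\label{lem5.2}
Let $A$ be AS Gorenstein of dimension $d$ and finite over its affine
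center $Z$. Then $A$ is Auslander Gorenstein, Cohen--Macaulay, and
homogeneous, with $\GKdim A=d$.
\end{lemma}

\begin{proof}
For a finitely generated module $M$, the number $\delta(M)=\GKdim M$ is
the dimension of its support over $Z$; set $\delta(0)=-\infty$. We show by
induction on $\delta(M)$ that
\begin{equation}
\label{E5.2.1}\tag{E5.2.1}
E^i(M)=0\ \text{ for } i<d-\delta(M),\qquad
\delta(E^i(M))\leq d-i\ \text{ for all } i.
\end{equation}
For $\delta(M)\leq 0$ this is the AS Gorenstein condition. In general, if
$\mathfrak p$ is maximal among the associated primes of $M$ over $Z$, then
the elements killed by $\mathfrak p$ form a nonzero $A$-submodule that is
torsionfree over $Z/\mathfrak p$. Since \eqref{E5.2.1} passes to
extensions, we may assume that $M$ is torsionfree over $Z/\mathfrak p$ for
a nonmaximal prime $\mathfrak p$. Given a maximal ideal $\mathfrak m$ of
$Z$, choose $x\in\mathfrak m\setminus\mathfrak p$. Then
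$\delta(M/xM)<\delta(M)$, and $E^i(M)/xE^i(M)$ embeds in $E^{i+1}(M/xM)$.
By induction and Nakayama's lemma, $E^i(M)_{\mathfrak m}=0$ for
$i<d-\delta(M)$. By induction and the principal ideal theorem,
$\dim E^i(M)_{\mathfrak m}\leq d-i$ for all $i$. As $\mathfrak m$ was
arbitrary, \eqref{E5.2.1} follows.

Let $M\neq 0$. By biduality, $M$ is filtered by subquotients of the
modules $E^p(E^p(M))$ with $p\geq j(M)$. So the second half of
\eqref{E5.2.1} gives $\delta(M)\leq d-j(M)$, and the first half gives the
reverse inequality. Thus $j(M)+\delta(M)=d$. Nonzero one-sided ideals,
including $A$, have $j=0$ and hence $\delta=d$. Finally, a nonzero
submodule $N$ of $E^i(M)$ has $j(N)=d-\delta(N)\geq i$.
\end{proof}

It remains to assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{thm0.4}]
The algebra $H$ is noetherian, so (1) is Theorem \ref{thm2.3}. Write $H$
as a finite direct sum of indecomposable weak Hopf algebras, as in
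Section \ref{sec1}. Then (2) is Theorem \ref{thm5.1}(1). Parts (3) and (4)
follow by applying Theorem \ref{thm4.1} and Lemma \ref{lem5.2} to each
summand.
\end{proof}

\end{document}
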